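\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Leb}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimal matching for strongly mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Wasserstein distance $W_p$ between the empirical measure of a stationary strongly mixing sequence and its marginal law, which has a density bounded from above and below on the unit cube of dimension $d\ge3$. For every $p\ge1$, we find the necessary and sufficient condition on the mixing rate under which $\E W_p^p$ keeps the order $n^{-p/d}$ of the independent case. For $p>d/(d-1)$ it reads $\sum k^{p/d-1}\alpha(k)<\infty$, and for every $p<d$ it allows non-summable coefficients. We also obtain the optimal rates under slower polynomial mixing. Finally, we show that in the absence of ties the asymptotic constants are those of independent samples. The proofs rest on a Rosenthal-type inequality that is summed over the cells of a partition and requires no coupling.
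\end{abstract}

\section{Introduction}

This article answers three questions about the empirical measure $\mu_n$ of a strictly stationary sequence in $[0,1)^d$, $d\ge3$. Its marginal law $\mu$ has a density $f$ bounded away from $0$ and $\infty$, and its strong mixing coefficients are denoted by $\alpha(k)$.

\begin{enumerate}
\item \emph{How much dependence is compatible with the rate of the independent case?} For independent observations, $\E W_p^p(\mu_n,\mu)$ is of order $n^{-p/d}$ for every $p\ge1$ (see \cite{AKT}, \cite{Le}, \cite{GT}). For dependent ones, this order was obtained for $p<d/2$ under $\rho$-mixing conditions by Boissard and Le Gouic \cite{BLG} and by Fournier and Guillin \cite{FG}. Bobkov and Ledoux \cite{BL} obtained it for $p=1$ when $\sum\alpha(k)<\infty$. Borda \cite{Bo} obtained it for $p=2$, on compact manifolds when the $\beta$-mixing coefficients are summable, and on flat tori when $\sum\alpha(k)<\infty$. He also asked about higher moments. For $p=1$ and $\beta$-mixing coefficients of order $k^{-a}$, the entropy bounds of Deb and Mukherjee \cite{DeMu} show that $a>1/(d-1)$ is enough.

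To our knowledge, no condition on $\alpha(k)$ alone was known to give the order $n^{-p/d}$ when $p>2$, and none allowing $\sum\alpha(k)=\infty$ was known for any $p$. Let $d_*=d/(d-1)$. We prove that this order holds as soon as
\begin{equation}\label{cond}
\sum_{k\ge1}w_p(k)\alpha(k)<\infty,\qquad
w_p(k)=\begin{cases}
k^{\frac1{d-1}-1}&\text{if }1\le p<d_*,\\
k^{\frac1{d-1}-1}\log(k+1)&\text{if }p=d_*,\\
k^{\frac pd-1}&\text{if }p>d_*.
\end{cases}
\end{equation}

\item \emph{Is this the right condition, and what happens when it fails?} For every $p\ge1$ and every mixing rate that violates \eqref{cond}, we construct a sequence for which $n^{p/d}\E W_p^p(\mu_n,\mu)$ is unbounded. Thus \eqref{cond} cannot be weakened at all, and the logarithm at $p=d_*$ is necessary. For $\alpha(k)=O(k^{-a})$, we determine the worst possible order of $\E W_p^p(\mu_n,\mu)$, except on the boundaries between the regimes.

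\item \emph{Does the dependence change the constant?} For independent observations, the normalized cost lies asymptotically between two multiples of $\int f^{1-p/d}$ (see \cite{BB}, \cite{DSS}, \cite{GT}, \cite{CGPT}). The equality of the two constants has recently been established by Huesmann and Wachtel \cite{HW}. We show that the same bounds hold under \eqref{cond}, provided two observations are almost surely distinct.
\end{enumerate}

The method comes from density estimation. To bound the $\mathbb L^p$-risk of histograms and kernel estimators, Dedecker and Merlev\`ede \cite{DM} prove a deviation inequality in which the length of the blocks is proportional to the level, and they integrate it into a Rosenthal inequality. Following an idea of Viennet \cite{V}, they keep the remainder in a form that can be added over all the cells of a partition at no cost. We apply this scheme to all the dyadic partitions of the cube, with two changes.

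First, transport only requires moments truncated at the expected number of points in a cell. This is what lowers the exponent $p-2$ of \cite{DM} and \cite{V} to $p/d-1$. Second, the remainder in \cite{DM} involves a supremum over test functions inside an expectation, while \cite{V} uses Berbee's coupling. Strong mixing controls neither. Instead, we compare characteristic functions with those of independent blocks, in all the cells at once, by a dyadic induction in time and a covariance inequality in Hilbert space.

\section{A Rosenthal inequality over the cells of a partition}\label{tool}

\begin{Definition}
For two $\sigma$-algebras, let $\alpha(\mathcal A,\mathcal B)=\sup|\p(A\cap B)-\p(A)\p(B)|$, the supremum being over $A\in\mathcal A$ and $B\in\mathcal B$. For a sequence $(Z_i)$ and $k\ge1$, let
\[
\alpha_Z(k)=\sup_l\alpha\big(\sigma(Z_i,i\le l),\sigma(Z_i,i\ge l+k)\big).
\]
Throughout, $(X_i)_{i\in\mathbb Z}$ is strictly stationary with marginal law $\mu$, and $\alpha(k)=\alpha_X(k)$. We set $\D=\{1,2,4,\dots\}$ and
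\[
\bar\alpha(q)=\mathbf 1_{q=1}+\sum_{v\in\D,\,v\ge q}\alpha(v),\qquad q\in\D.
\]
\end{Definition}

We write $A\ll B$ if $A\le CB$, where $C$ may depend on the fixed exponents, on the bounds of the density and on the mixing coefficients, but not on $n$ or on any other running parameter. Let $S_n(Q)=\sum_{i=1}^n(\mathbf 1_Q(X_i)-\mu(Q))$. The two propositions below are proved in Section \ref{last}.

\begin{Proposition}\label{ros}
Let $\Q$ be a finite measurable partition of the state space, and let $m\ge1$ satisfy $n\mu(Q)\le m$ for all $Q\in\Q$. For $r\ge1$ and $r<s<2r$,
\[
\sum_{Q\in\Q}\E\Big(|S_n(Q)|\min\Big(1,\frac{|S_n(Q)|}m\Big)^{s-1}\Big)\le C(r,s)\,n\sum_{q\in\D}\min\Big(1,\frac qm\Big)^{s-r}\bar\alpha(q).
\]
\end{Proposition}

The left-hand side is a moment of order $s$ for deviations smaller than $m$, and a moment of order one for larger deviations. In the proof, coupling is replaced by the next inequality, which we shall also use directly.

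\begin{Proposition}\label{dec}
Let $E$ be a finite set or a cube, equipped with a finite measure $\rho$. Let $\zeta_1,\dots,\zeta_N$ be random measurable functions from $E$ to the closed unit disc of $\mathbb C$. Let $\psi:\D\to[0,\infty)$ satisfy $\psi(2q)\ge2\psi(q)$. Assume that, for every $q\in\D$ and every interval $I\subset\{1,\dots,N\}$ with at most $q$ elements,
\[
\int\Big|\prod_{i\in I}\zeta_i-1\Big|^2d\rho\le\psi(q)\quad\text{almost surely.}
\]
Then, for a universal constant $C$,
\[
\int\Big|\E\prod_{i=1}^N\zeta_i-\prod_{i=1}^N\E\zeta_i\Big|\,d\rho\le CN\sum_{q\in\D}\frac{\psi(q)}q\,\alpha_\zeta(q).
\]
\end{Proposition}

\begin{Remark}
The classical inequality of Volkonskii and Rozanov \cite{VR} bounds the integrand by $16N\alpha_\zeta(1)$. Adding such bounds over the cells of a partition costs a factor equal to the number of cells. Proposition \ref{dec} avoids this loss when each $\zeta_i$ is close to $1$ on most of $E$.
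\end{Remark}

\section{Wasserstein risk of the empirical measure}\label{rates}

From now on, $d\ge3$, $p\ge1$, and the $X_i$ take values in $\Lambda=[0,1)^d$. Let $\Leb$ denote Lebesgue measure and let $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. For two measures of equal mass, $W_p^p$ is the infimum of $\int|x-y|^pdP$ over their couplings $P$. We assume that $\mu$ has a density $f$ such that
\begin{equation}\label{dens}
0<c_0\le f\le c_1<\infty\quad\text{on }\Lambda .
\end{equation}

\begin{Theorem}\label{main}
If \eqref{cond} holds, then $\E W_p^p(\mu_n,\mu)\ll n^{-p/d}$.
\end{Theorem}

\begin{Remark}
The order is exact, because any probability measure with at most $n$ atoms is at distance $\gg n^{-1/d}$ from $\mu$. By the triangle inequality, the same upper bound holds for the mean cost per pair of the optimal matching between two such samples with the same marginal law.
\end{Remark}

\begin{Remark}
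For $p=1$, the proof works for every law $\mu$ on $\Lambda$, without \eqref{dens}. Note also that \cite{BL} and \cite{Bo} only need the mixing coefficients of the pairs $(X_0,X_k)$, whereas we use the whole past and future.
\end{Remark}

The critical exponent in \eqref{cond} is $\theta=\max(p/d,1/(d-1))$. Below it, the rates are as follows.

\begin{Theorem}\label{slow}
Assume that $\alpha(k)=O(k^{-a})$ with $0<a<\theta$. Then
\[
\E W_p^p(\mu_n,\mu)\ll\begin{cases}n^{-a}&\text{if }p>1+a,\\ n^{-pa/(1+a)}&\text{if }p<1+a.\end{cases}
\]
\end{Theorem}

For $p=1$ and $\beta$-mixing sequences, the exponent $a/(1+a)$ appears in \cite{DeMu}. Together with the lower bounds of Section \ref{runs}, the two theorems give the following picture.

\begin{itemize}
\item Leave aside the cases $a=\theta$ and $p=1+a$. Among the sequences with $\alpha(k)=O(k^{-a})$, the worst order of $\E W_p^p(\mu_n,\mu)$ is
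\[
n^{-\min(p/d,\;a,\;pa/(1+a))}.
\]
\item For the quadratic cost, the rate of the independent case holds if $\sum k^{2/d-1}\alpha(k)<\infty$. The classical condition $\sum\alpha(k)<\infty$ is the sharp one for $p=d$.
\item Since $W_2\le W_p$ for $p\ge2$, we get $\E W_2^p(\mu_n,\mu)\ll n^{-p/d}$ as soon as $\sum k^{p/d-1}\alpha(k)<\infty$. On the cube, this answers the question of \cite{Bo} on higher moments.
\end{itemize}

\section{Asymptotic constants}\label{const}

Let $\delta(x)$ be the distance from $x$ to $\partial\Lambda$. For finite measures $\xi$ and $\eta$ on $\Lambda$, the cost with boundary exchange (see \cite{BB}, \cite{FiGi}) is
\[
B(\xi,\eta)=\inf\Big\{\int|x-y|^pdP+\int\delta^p\,d(\xi-P_1)+\int\delta^p\,d(\eta-P_2)\Big\},
\]
where $P$ runs over the measures on $\Lambda^2$ with marginals $P_1\le\xi$ and $P_2\le\eta$. Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$ on $\Lambda$, and put
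\[
\overline c(\lambda)=\lambda^{\frac pd-1}\E W_p^p\big(\Pi_\lambda,\Pi_\lambda(\Lambda)\Leb\big),\qquad
\underline c(\lambda)=\lambda^{\frac pd-1}\E B(\Pi_\lambda,\lambda\Leb).
\]
Let $\overline c=\limsup_{\lambda\to\infty}\overline c(\lambda)$ and $\underline c=\liminf_{\lambda\to\infty}\underline c(\lambda)$. These are the two constants of the independent case. They depend only on $p$ and $d$, and they are finite and positive (see \cite{GT}, \cite{CGPT}).

\begin{Theorem}\label{limit}
Assume that \eqref{cond} holds and that $\p(X_0=X_k)=0$ for all $k\ge1$. Let $\mathcal W_n=n^{p/d}W_p^p(\mu_n,\mu)$ and $I_f=\int_\Lambda f^{1-p/d}$. Then
\[
\E(\mathcal W_n-\overline c\,I_f)_+\to0\qquad\text{and}\qquad\E(\underline c\,I_f-\mathcal W_n)_+\to0 .
\]
\end{Theorem}

\begin{Remark}
The equality $\underline c=\overline c$ concerns only the Poisson process, and our proofs do not use it. It is the subject of \cite{HW}; for the earlier case $p=2$, see the references in \cite{CGPT}. With this equality, Theorem \ref{limit} says that $\mathcal W_n$ converges in $\mathbb L^1$ to the same limit as for an independent sample.
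\end{Remark}

\begin{Remark}
No density is required for the pairs $(X_0,X_k)$. Ties do matter: duplicating every observation of a sample multiplies $\mathcal W_n$ by $2^{p/d}$.
\end{Remark}

\section{Application to two classes of sequences}\label{runs}

\subsection{Sequences with long runs}

Let $(\pi_K)_{K\in\D,K\ge2}$ be non-negative numbers with sum at most $1/4$, and let $g:\D\to\{0,1,\dots,\infty\}$. Let $(T_i)$, $(U_i)$ and $(U_i')$ be three independent iid sequences indexed by $\mathbb Z$. The $U_i$ and $U_i'$ are uniform on $\Lambda$. The $T_i$ take values in $\D$, with $\p(T_i=K)=\pi_K/K$ for $K\ge2$. Since $\E T_0<\infty$, the index
\[
\sigma(k)=\min\{i\le k:\ i+T_i>k\}
\]
is almost surely finite. Consider the dyadic cube of side $2^{-g(T_{\sigma(k)})}$ that contains $U_{\sigma(k)}$, and let $X_k$ be the image of $U_k'$ under the homothety from $\Lambda$ onto this cube. If $g(T_{\sigma(k)})=\infty$, let $X_k=U_{\sigma(k)}$.

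The sequence $(X_k)$ is strictly stationary with uniform marginal law. It has no ties when $g$ is finite. At most a fraction $\pi_K$ of the time is spent in runs of type $K$, during which the sequence hardly moves.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item Let $(b_k)$ be a non-increasing sequence in $[0,1]$ that tends to $0$ and satisfies $\sum w_p(k)b_k=\infty$. One can choose $(\pi_K)$ and a finite $g$ such that $\alpha(k)\le b_k$ for all $k\ge1$ and
\[
\limsup_{n\to\infty}n^{p/d}\E W_p^p(\mu_n,\mu)=\infty .
\]
\item Let $a>0$, $g\equiv\infty$ and $\pi_K=cK^{-a}$ with $c>0$ small. Then $\alpha(k)\ll k^{-a}$ and
\[
\E W_p^p(\mu_n,\mu)\gg n^{-a}+n^{-pa/(1+a)} .
\]
\end{enumerate}
The same bounds hold for the $\beta$-mixing coefficients of these sequences.
\end{Theorem}

Thus \eqref{cond} is optimal in both Theorem \ref{main} and Theorem \ref{limit}. Assuming $\beta$-mixing instead of strong mixing would not allow a weaker condition.

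\subsection{Functions of Gaussian sequences}

Let $0<a\le1/2$. Take $d$ independent stationary sequences of standard Gaussian variables, with spectral density proportional to $\exp(\sum_{j\ge0}2^{-ja}\cos(2^jt))$. Let $X_k$ be obtained by applying the normal distribution function to each coordinate.

The spectral density is positive and H\"older of order $a$, so that $\alpha(k)=O(k^{-a})$ by \cite{KR}. The Fourier coefficients $\ell_k$ of its logarithm satisfy $\sum|k||\ell_k|^2=\infty$, so the sequence is not $\beta$-mixing (\cite{IR}, Chapter IV). Theorems \ref{main} and \ref{limit} nevertheless apply whenever $a>\theta$.

\section{Proof of the results of Sections \ref{rates}, \ref{const} and \ref{runs}}

Let $\Q_j$ be the partition of $\Lambda$ into dyadic cubes of side $2^{-j}$, and let $m_j=n2^{-jd}$. For a cube $Q$, let $\mu_Q=\mu(\cdot\mid Q)$. For a probability measure $\nu$, let $\nu^{(j)}=\sum_{Q\in\Q_j}\nu(Q)\mu_Q$. Then $\nu^{(0)}=\mu$ and
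\begin{equation}\label{fine}
W_p(\nu,\nu^{(J)})\le\sqrt d\,2^{-J}.
\end{equation}
The quantity to be estimated is
\[
R(n,J)=n^{p/d}\E W_p^p(\mu_n^{(J)},\mu),\qquad\text{for $J$ such that } m_J\ge1.
\]
We also set $\varphi_s(u)=\min(|u|^s,|u|)$.

\subsection{A deterministic transport bound}

We use two standard facts about a cube $Q$ of side $h$. Divergences are taken in the sense of distributions on $\R^d$.

\smallskip\noindent(F1) \emph{If $\phi$ is bounded, vanishes outside $Q$ and has zero integral, then $\phi=\dv v$ for a field $v$ that vanishes outside $Q$ and satisfies $|v|\ll h\|\phi\|_\infty$.}

Indeed, let $\phi_i$ be the average of $\phi$ over the first $i$ coordinates in $Q$, so that $\phi_0=\phi$ and $\phi_d=0$. Take for $v_i$ the primitive of $\phi_{i-1}-\phi_i$ in the $i$-th coordinate.

\smallskip\noindent(F2) \emph{Let $\rho_0\ge c>0$ and $\rho_1\ge0$ be bounded densities on $Q$, with $\rho_1-\rho_0=\dv v$ for a bounded field $v$ that vanishes outside $Q$. Then $W_s^s(\rho_0,\rho_1)\le s^sc^{1-s}\int|v|^s$ for $s\ge1$.}

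For $s=1$ this is Kantorovich duality, and no lower bound on $\rho_0$ is needed. For $s>1$ it is the Benamou--Brenier bound (\cite{AGS}, Theorem 8.3.1) along the path $(1-t)\rho_0+t\rho_1\ge(1-t)c$; see \cite{Pe} and \cite{GT}.

\smallskip
The next lemma refines the multiscale bound of \cite{DSS} and \cite{FG}, which corresponds to $s=1$. The successive couplings are in the spirit of \cite{AKT}.

\begin{Lemma}\label{multi}
Let $1<s<p$, let $\nu$ be a probability measure on $\Lambda$, and put $u_Q=\nu(Q)/\mu(Q)-1$. Then
\[
W_p^p(\nu^{(J)},\mu)\ll\sum_{j=1}^J2^{-jp}\mathcal E_j,\qquad\text{where }\ \mathcal E_j=\sum_{Q\in\Q_j}\mu(Q)\varphi_s(u_Q).
\]
\end{Lemma}

\begin{proof}
Let $Q\in\Q_{j-1}$, and let $u$ be the maximum of $|u_{Q'}|$ over the children $Q'$ of $Q$. Note that $|u_Q|\le u$. The restrictions of $\nu^{(j-1)}$ and $\nu^{(j)}$ to $Q$ have the same mass, and we couple them for the cost $|x-y|^s$.

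If $u\le1/2$, their densities are at least $c_0/2$ and differ by at most $2c_1u$. By (F1) and (F2), the cost is $\ll2^{-js}\mu(Q)u^s$. If $u>1/2$, any coupling has cost $\ll2^{-js}\nu(Q)\ll2^{-js}\mu(Q)u$. In both cases the cost is $\ll2^{-js}\sum_{Q'}\mu(Q')\varphi_s(u_{Q'})$.

Gluing these couplings gives random variables $Y_0,\dots,Y_J$ with laws $\nu^{(0)},\dots,\nu^{(J)}$. The steps $y_j=|Y_j-Y_{j-1}|$ satisfy
\[
y_j\le C2^{-j}\qquad\text{and}\qquad\E y_j^s\ll2^{-js}\mathcal E_j,
\]
with $C=2\sqrt d$. Let $y=\sum y_j$ and suppose that $y>0$. The indices with $C2^{-j}\le y/4$ contribute at most $y/2$ to this sum. By H\"older's inequality,
\[
\frac y2\le\Big(\sum_jy_j^s2^{-j(p-s)}\Big)^{\frac1s}\Big(\sum_{2^j<4C/y}2^{j\frac{p-s}{s-1}}\Big)^{\frac{s-1}s}
\ll\Big(\sum_jy_j^s2^{-j(p-s)}\Big)^{\frac1s}y^{-\frac{p-s}s}.
\]
Hence $y^p\ll\sum_jy_j^s2^{-j(p-s)}$, and it remains to take expectations.
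\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\alpha$ is non-increasing, \eqref{cond} implies that
\begin{equation}\label{dyad}
\sum_{q\in\D}q\,w_p(q)\bar\alpha(q)<\infty.
\end{equation}
We shall find a bounded function $\varepsilon$ on $[1,\infty)$ such that
\begin{equation}\label{coarse}
R(n,J)\le\varepsilon(m_J)\qquad\text{and}\qquad\lim_{m\to\infty}\varepsilon(m)=0.
\end{equation}
The theorem then follows from \eqref{fine}, on choosing $J$ with $1\le m_J<2^d$.

\medskip\noindent\textbf{The case $p>d_*$.}
Let $1\le r<s<\min(2r,p)$. For $\nu=\mu_n$ and $Q\in\Q_j$,
\[
\mu(Q)\varphi_s(u_Q)\ll n^{-1}|S_n(Q)|\min\Big(1,\frac{|S_n(Q)|}{c_1m_j}\Big)^{s-1}.
\]
Lemma \ref{multi} and Proposition \ref{ros} with $m=c_1m_j$ give, for any mixing rate,
\begin{equation}\label{big}
R(n,J)\ll\sum_{j=1}^Jm_j^{p/d}\sum_{q\in\D}\min\Big(1,\frac q{m_j}\Big)^{s-r}\bar\alpha(q).
\end{equation}
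Take $r=\max(1,p/2)$. Since $p>d_*$ and $d\ge3$, we have $r+p/d<p\le2r$. So we can choose $s\in(r+p/d,p)$. Summing the geometric series in $j$, we obtain
\[
R(n,J)\ll\sum_{q\in\D}q^{p/d}\bar\alpha(q)\min\Big(1,\frac q{m_J}\Big)^{s-r-p/d}.
\]
Now \eqref{coarse} follows from \eqref{dyad} by dominated convergence.

\medskip\noindent\textbf{The case $p\le d_*$.}
Here the scales cannot be treated separately, so we work with a single vector field. Let $\hat Q$ be the parent of $Q\in\Q_j$. By (F1), $\mu_Q-\mu_{\hat Q}=\dv v_Q$, where $v_Q$ vanishes outside $\hat Q$ and $|v_Q|\ll2^{j(d-1)}$. By telescoping,
\[
\mu_n^{(J)}-\mu=\dv v,\qquad v=\frac1n\sum_{j=1}^J\sum_{Q\in\Q_j}S_n(Q)v_Q .
\]
By (F2), $R(n,J)\ll\E\int|n^{1/d}v|^p$. Let $V$ be one coordinate of $n^{1/d}v$. Then
\[
V(x)=\sum_{i=1}^nY_i(x),\qquad Y_i(x)=\sum_{j=1}^J\big(h_j(x,X_i)-\E h_j(x,X_i)\big),
\]
where $h_j(\cdot,y)$ is that coordinate of $n^{1/d-1}v_Q$, for the cube $Q\in\Q_j$ that contains $y$. This function is $\ll m_j^{1/d-1}$, and its support has measure at most $2^dm_j/n$. Hence, uniformly in $y$,
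\begin{equation}\label{norms}
\|h_j(\cdot,y)\|_{1}\ll m_j^{1/d}n^{-1},\qquad\|h_j(\cdot,y)\|_{2}\ll m_j^{1/d-1/2}n^{-1/2}.
\end{equation}

Let $\tau>0$, and let $Y$ be a sum of at most $q$ of the $Y_i$. We claim that
\begin{equation}\label{psi}
\int_\Lambda\varphi_2(\tau Y)\,dx\ll\psi(q):=\frac1n\min\big\{\tau qn^{1/d},\ (\tau q)^{d_*},\ (\tau q)^2m_J^{2/d-1}\big\}.
\end{equation}
The first and third bounds follow from the $\mathbb L^1$ and $\mathbb L^2$ bounds in \eqref{norms}, because $1/d-1/2<0$. For the second, put $M=(\tau q)^{d_*}$ and write $Y=Y'+Y''$, where $Y'$ collects the scales with $m_j<M$. Since $\varphi_2(u+u')\ll|u|+u'^2$,
\[
n\int_\Lambda\varphi_2(\tau Y)\,dx\ll\tau qM^{1/d}+(\tau q)^2M^{2/d-1}=2(\tau q)^{d_*}.
\]
This proves \eqref{psi}.

We have $\psi(2q)\ge2\psi(q)$ and $|e^{\ii u}-1|^2\ll\varphi_2(u)$. So Proposition \ref{dec} applies to $\zeta_i=e^{\ii\tau Y_i}$, with a constant multiple of $\psi$. Moreover $Y_1(x)$ is centered and $|e^{\ii u}-1-\ii u|\ll\varphi_2(u)$, so that
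\[
\int_\Lambda\big|1-(\E e^{\ii\tau Y_1})^n\big|\,dx\ll n\,\E\int_\Lambda\varphi_2(\tau Y_1)\,dx\ll n\psi(1).
\]
Therefore $\int_\Lambda(1-\E\cos\tau V)\,dx\ll\min(1,H(\tau))$, where
\begin{equation}\label{H}
H(\tau)=\sum_{q\in\D}\bar\alpha(q)\min\big\{\tau n^{1/d},\ \tau^{d_*}q^{d_*-1},\ \tau^2q\,m_J^{2/d-1}\big\}.
\end{equation}
Since $p<2$, we have $|y|^p=C_p\int_0^\infty(1-\cos\tau y)\tau^{-1-p}d\tau$. Thus, for any mixing rate,
\begin{equation}\label{small}
R(n,J)\ll\int_0^\infty\min(1,H(\tau))\,\tau^{-1-p}d\tau .
\end{equation}

Drop the first term of the minimum in \eqref{H}. The resulting bound in \eqref{small} depends only on $m_J$ and is non-increasing in $m_J$. By \eqref{dyad}, its integrand tends to $0$ as $m_J\to\infty$. So it suffices to check that the integral is finite for $m_J=1$. For $p<d_*$, this follows from $H(\tau)\ll\tau^{d_*}$. For $p=d_*$, it follows from \eqref{dyad} and
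\[
\int_0^1\min\{\tau^{d_*}q^{d_*-1},\tau^2q\}\,\tau^{-1-d_*}d\tau=q^{d_*-1}\Big(\log q+\frac1{2-d_*}\Big).
\]
This proves \eqref{coarse}.

Finally, let $p=1$ and let $\mu$ be arbitrary. Replace $\mu_Q$ by the uniform law on $Q$ in the definitions of $\nu^{(J)}$ and $v_Q$. Then $\mu_n^{(J)}-\mu^{(J)}=\dv v$, and $W_1(\mu_n,\mu)\le2\sqrt d\,2^{-J}+\int|v|$. The estimate of $v$ is unchanged. \qed

\subsection{Proof of Theorem \ref{slow}}

Here $\bar\alpha(q)\ll q^{-a}$. Choose $J$ with $1\le m_J<2^d$.

Suppose that $p>1+a$. Then $a<p/d$: for $p>d_*$ this is the assumption $a<\theta$, and otherwise $a<p-1\le p/d$. Take $r=\max(1,p/2)$ and $s\in(r+a,p)$. By \eqref{big},
\[
R(n,J)\ll\sum_{j=1}^Jm_j^{p/d-a}\ll n^{p/d-a}.
\]

Suppose that $p<1+a$. Then $p\le d_*$, since otherwise $a<p/d<p-1$. Hence $a<\theta=d_*-1$. Split the sum \eqref{H} at $q_0=n^{1/d_*}/\tau$, using the second term of the minimum for $q\le q_0$ and the first for $q>q_0$. This gives
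\[
H(\tau)\ll\tau n^{1/d}q_0^{-a}=(\tau t_n)^{1+a},\qquad t_n=n^{\frac1d-\frac a{1+a}}.
\]
By \eqref{small}, $R(n,J)\ll t_n^p$.

In both cases, the error \eqref{fine} is of smaller order. \qed

\subsection{Proof of Theorem \ref{limit}}

We localize as in \cite{BB} and \cite{GT}. Fix $M\ge1$ and choose $J=J(n)$ such that $m:=m_J\in[M,2^dM)$. In Steps 1 and 2, constants may depend on $M$. We write $\Av$ for the average over $Q\in\Q_J$, or over the pairs $x=(Q,Q')\in\Q_J^2$.

\medskip\noindent\textbf{Step 1. Poisson approximation.}
For each pair $x$, let $u_x$ be a real function that vanishes outside $A_x=Q\cup Q'$, and put $z_x=\int(e^{\ii u_x}-1)\,d\mu$. We claim that
\begin{equation}\label{poi}
\Av\Big|\E\exp\Big(\ii\sum_{k=1}^nu_x(X_k)\Big)-e^{nz_x}\Big|\to0 .
\end{equation}
There are $n/m$ cubes, so $\Av\mathbf 1_{A_x}(y)\le2m/n$ for every $y$. Since there are no ties, for each fixed $k\ge1$,
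\begin{equation}\label{pairs}
\Av\p(X_0\in A_x,X_k\in A_x)\le\frac{2m}n\p\big(|X_0-X_k|\le\sqrt d\,2^{-J}\big)+\frac{2m^2}{n^2}=o(1/n).
\end{equation}

Fix $\ell\in\D$ and an integer $\ell'$ with $2\le\ell'\le\ell$. Cut $\{1,\dots,n\}$ into $N=\lfloor n/(\ell+\ell')\rfloor$ blocks of length $\ell$ separated by gaps of length $\ell'$. Discarding the indices outside the blocks, and replacing $e^{nz_x}$ by $e^{N\ell z_x}$, changes the average in \eqref{poi} by $O(\ell'/\ell+\ell/n)$.

Let $\zeta_b(x)$ be the product of the $e^{\ii u_x(X_k)}$ over the $b$-th block. Proposition \ref{dec} applies with $\rho$ uniform on $\Q_J^2$ and $\psi(q)=8q\ell m/n$. Here $\alpha_\zeta(1)\le\alpha(\ell')$, and $\alpha_\zeta(q)\le\alpha(q\ell/2)$ for $q\ge2$. Therefore
\[
\Av\Big|\E\prod_b\zeta_b-(\E\zeta_1)^N\Big|\ll\alpha(\ell')+\bar\alpha(\ell).
\]
If at most one point of the first block lies in $A_x$, then $\zeta_1=1+\sum_{k\le\ell}(e^{\ii u_x(X_k)}-1)$. By \eqref{pairs} and $|z_x|\ll1/n$, we get $\Av|\E\zeta_1-e^{\ell z_x}|=o(1/n)$. Both numbers have modulus at most $1$, so $\Av|(\E\zeta_1)^N-e^{N\ell z_x}|\to0$. Letting $n$, then $\ell$, then $\ell'$ tend to infinity proves \eqref{poi}.

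\medskip\noindent\textbf{Step 2. A law of large numbers over the cubes.}
Let $\Xi_Q$ and $\kappa_Q$ be the images of $n\mu_n|_Q$ and $\mu_Q$ under the homothety from $Q$ onto $\Lambda$. Let $\lambda_Q=n\mu(Q)=mf_Q$, where $f_Q$ is the mean of $f$ on $Q$. The dyadic averages of $f$ converge to $f$ in $\mathbb L^1$, so that, in variation norm,
\begin{equation}\label{kappa}
\Av\|\kappa_Q-\Leb\|\to0.
\end{equation}
Let $F(\xi,\lambda,\kappa)$ stand for either $W_p^p(\xi,\xi(\Lambda)\kappa)$ or $B(\xi,\lambda\kappa)$. We claim that
\begin{equation}\label{lln}
\Av\big(F(\Xi_Q,\lambda_Q,\kappa_Q)-\E F(\Pi_{\lambda_Q},\lambda_Q,\Leb)\big)\to0\quad\text{in }\mathbb L^1.
\end{equation}

We have $F\ll\xi(\Lambda)+\lambda$. Replacing $\kappa$ by $\kappa'$ changes $F$ by $O((\xi(\Lambda)+\lambda)\|\kappa-\kappa'\|)$, as one sees by keeping the part of a plan that concerns $\kappa\wedge\kappa'$. Moving the atoms of $\xi$ by at most $\eta$ changes $F$ by $O(\eta\,\xi(\Lambda))$.

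By \eqref{kappa}, we may thus replace $\kappa_Q$ by $\Leb$. At the price of an error $O(2^{-l})$, we may also move every atom to the center of its cube of $\Q_l$, for a fixed $l$. Then $F$ depends only on $\lambda$ and on the vector of counts in the cubes of $\Q_l$. Denote this vector by $Z_Q$ for $\Xi_Q$, and by $Z_Q^*$ for $\Pi_{\lambda_Q}$.

For a fixed vector $t$, write $\langle t,Z_Q\rangle=\sum_{k\le n}u_Q(X_k)$, where $u_Q$ vanishes outside $Q$. Put
\[
e_Q=e^{\ii\langle t,Z_Q\rangle},\qquad\omega_Q=\exp\Big(n\int(e^{\ii u_Q}-1)\,d\mu\Big).
\]
Apply \eqref{poi} with $u_x=u_Q$, and then with $u_x=u_Q-u_{Q'}$. The pairs with $Q=Q'$ have vanishing weight, so
\[
\Av|\E e_Q-\omega_Q|\to0\qquad\text{and}\qquad\Av|\E(e_Q\overline{e_{Q'}})-\omega_Q\overline{\omega_{Q'}}|\to0.
\]
Hence $\Av c_Q(e_Q-\omega_Q)\to0$ in $\mathbb L^2$, for any uniformly bounded deterministic weights $c_Q$. By \eqref{kappa}, we may replace $\omega_Q$ by $\E e^{\ii\langle t,Z_Q^*\rangle}$. Fourier inversion then gives, for each integer vector $z$,
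\begin{equation}\label{counts}
\Av c_Q\big(\mathbf 1_{Z_Q=z}-\p(Z_Q^*=z)\big)\to0\quad\text{in }\mathbb L^1.
\end{equation}

This proves \eqref{lln} for the part of $F$ on which the total count is at most a given $L$. To handle the rest, note that $\E\,\Xi_Q(\Lambda)=\lambda_Q$. By \eqref{counts}, the quantity $\Av\E(\Xi_Q(\Lambda)\mathbf 1_{\Xi_Q(\Lambda)>L})$ therefore differs from its Poisson analogue by $o(1)$. The Poisson analogue is small for large $L$, uniformly in $n$, since the $\lambda_Q$ are bounded. This completes the proof of \eqref{lln}.

\medskip\noindent\textbf{Step 3. Conclusion.}
Define
\[
\mathcal W_n^+=m^{\frac pd-1}\Av W_p^p(\Xi_Q,\Xi_Q(\Lambda)\kappa_Q),\qquad
\mathcal W_n^-=m^{\frac pd-1}\Av B(\Xi_Q,\lambda_Q\kappa_Q).
\]
Transporting inside each cube gives $n^{p/d}W_p^p(\mu_n,\mu_n^{(J)})\le\mathcal W_n^+$. Hence, for every $\eta>0$,
\[
\mathcal W_n\le(1+\eta)\mathcal W_n^++C_\eta\,n^{p/d}W_p^p(\mu_n^{(J)},\mu).
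\]
If $x$ and $y$ lie in different cubes $Q$ and $Q'$, then $|x-y|^p\ge\operatorname{dist}(x,\partial Q)^p+\operatorname{dist}(y,\partial Q')^p$. Restricting an optimal plan to the sets $Q\times Q$ therefore gives $\mathcal W_n\ge\mathcal W_n^-$.

By \eqref{lln}, up to errors that tend to $0$ in $\mathbb L^1$,
\[
\mathcal W_n^+=\Av\overline c(\lambda_Q)f_Q^{1-p/d},\qquad\mathcal W_n^-=\Av\underline c(\lambda_Q)f_Q^{1-p/d}.
\]
Moreover $\lambda_Q\ge c_0M$ and $\Av f_Q^{1-p/d}\to I_f$. Let $n\to\infty$, then $M\to\infty$ using \eqref{coarse}, and finally $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{sharp}}

For $k\ge1$, the event $\{i+T_i>k\text{ for some }i\le0\}$ has probability at most $\sum_{K>k}\pi_K$. Outside this event, $(X_l)_{l\ge k}$ coincides with the sequence built from the variables of positive index only, and that sequence is independent of $(X_l)_{l\le0}$. Hence the $\alpha$- and $\beta$-mixing coefficients at lag $k$ are at most $2\sum_{K>k}\pi_K$.

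Call $i$ \emph{free} if $\sigma(i)=i$. This event depends only on $(T_l)_{l<i}$ and has probability at least $3/4$. If $i$ is free, then $\sigma(k)=i$ for $i\le k<i+T_i$.

\medskip\noindent\textbf{Proof of Item 2.}
Let $K\in\D$ with $2\le K\le n/2$. Let $Z$ be the number of free indices $i\in[1,n/2]$ with $T_i=K$, and let $y=\lfloor n/2\rfloor\pi_K/K$. Then $\E Z\ge3y/4$ and $\E Z^2\le y+y^2$, so that $\p(Z\ge1)\gg\min(1,nK^{-1-a})$.

Given $(T_i)$, the measure $\mu_n$ is a weighted sum of Dirac masses at independent uniform points. If $Z\ge1$, one of the weights is at least $K/n$. Testing against the first coordinate and using Jensen's inequality, we get $\E(W_1(\mu_n,\mu)\mid(T_i))\ge K/(4n)$ on this event. Thus
\[
\E W_p^p(\mu_n,\mu)\gg\min(1,nK^{-1-a})(K/n)^p.
\]
It remains to take $K$ of order $n$, and then of order $n^{1/(1+a)}$.

\medskip\noindent\textbf{Proof of Item 1.}
Take $\pi_K=(b_K-b_{2K})/4$. The mixing coefficients are then at most $b_k$. Since $b_K=4\sum_{K'\ge K}\pi_{K'}$, the assumption gives
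\begin{equation}\label{div}
\sum_KKw_p(K)\pi_K=\infty.
\end{equation}

\begin{Lemma}\label{dual}
Let $G\subset\D\setminus\{1\}$ be finite. For $K\in G$, let $\gamma_K\ge0$ be a continuous function with compact support on $\R^d$, and put $\gamma_K^*(y)=\sup_x(\gamma_K(x)-|x-y|^p)$. Assume that
\begin{equation}\label{vol}
\sum_{K\in G}\frac{\pi_K}K\Leb(\gamma_K>0)\le\frac14 .
\end{equation}
Then for every large $n$ there is a $g_0$ with the following property. If $g\ge g_0$ on $G$, then, whatever the other values of $g$,
\[
n^{p/d}\E W_p^p(\mu_n,\mu)\ge L-1,\qquad L=\sum_{K\in G}\pi_K\Big(\frac{\gamma_K(0)}8-\frac1K\int(\gamma_K^*-\gamma_K)\Big).
\]
\end{Lemma}

\begin{proof}
Take $n\ge2\max G$ and $n\ge\max_K\int\gamma_K$. Choose $g_0$ such that $\gamma_K(n^{1/d}z)\ge\gamma_K(0)/2$ for $K\in G$ and $|z|\le\sqrt d\,2^{-g_0}$.

Let $\Gamma(x)$ be the maximum of $\gamma_{T_i}(n^{1/d}(x-U_i))$ over the $i\in[1,n]$ with $T_i\in G$, an empty maximum being $0$. Define $\Gamma^*$ in the same way from the $\gamma_K^*$, and let $\Gamma_i$ be $\Gamma$ with the index $i$ omitted. Since $\Gamma(x)-\Gamma^*(y)\le n^{p/d}|x-y|^p$,
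\[
n^{p/d}W_p^p(\mu_n,\mu)\ge\frac1n\sum_{k=1}^n\Gamma(X_k)-\int_\Lambda\Gamma^*.
\]
A difference of maxima is at most the sum of the (non-negative) differences. Therefore
\[
\E\int_\Lambda(\Gamma^*-\Gamma)\le\sum_{K\in G}\frac{\pi_K}K\int(\gamma_K^*-\gamma_K).
\]
Given $(T_i)$, the variable $X_k$ is uniform and independent of $\Gamma_{\sigma(k)}$. Hence
\[
\E\Gamma_{\sigma(k)}(X_k)=\E\int_\Lambda\Gamma_{\sigma(k)}\ge\E\int_\Lambda\Gamma-1.
\]

It remains to bound from below the non-negative differences $\Gamma(X_k)-\Gamma_{\sigma(k)}(X_k)$. Let $K\in G$, $1\le i\le n-K+1$ and $i\le k<i+K$. The difference is at least $\gamma_K(0)/2$ on the event
\[
\{T_i=K,\ i\text{ is free},\ \Gamma_i(X_k)=0\}.
\]
By \eqref{vol} and a union bound over the indices $l\ne i$, this event has probability at least $(\pi_K/K)(1-1/4-1/4)$. For a given $k$ these events are disjoint, and for each $K$ there are at least $nK/2$ pairs $(i,k)$. So the expected average of the differences is at least $\sum_{K\in G}\pi_K\gamma_K(0)/8$.
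\end{proof}

We now show that $L$ can be made arbitrarily large, with $\min G$ arbitrarily large as well. Let $\omega_d$ be the volume of the unit ball.

\smallskip\noindent\emph{The case $p>d_*$.} Take $\gamma_K(x)=(h^p-|x|^p)_+$ with $h=\epsilon K^{1/d}$. Then $\gamma_K^*(y)\le h^p\mathbf 1_{|y|\le2h}$. For a small fixed $\epsilon$, condition \eqref{vol} holds and $L\gg\sum_{K\in G}\pi_KK^{p/d}$. This is unbounded by \eqref{div}.

\smallskip\noindent\emph{The case $p\le d_*$ and $\sum\pi_KK^\theta=\infty$.} Here $\theta=1/(d-1)$, so $\theta d=1+\theta$. Since $\E W_p^p\ge(\E W_1)^p$, it is enough to apply the lemma with exponent $1$. Let
\[
\Sigma=\sum_{K\in G}\pi_KK^\theta,\qquad\epsilon=(4\omega_d\Sigma)^{-1/d},\qquad\gamma_K(x)=(\epsilon K^\theta-|x|)_+.
\]
Then $\gamma_K^*=\gamma_K$, condition \eqref{vol} holds, and $L=\epsilon\Sigma/8\gg\Sigma^{1-1/d}$.

\smallskip\noindent\emph{The case $p=d_*$ and $\sum\pi_KK^\theta<\infty$.} By \eqref{div}, this is the only remaining case. Let $r_1=K^{1/d}$, $r_2=K^{(1+\theta)/d}$ and $A=\epsilon K^\theta=\epsilon r_1^p$, with $\epsilon\le2^{1-p}$. Take
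\[
\gamma_K(x)=A\log_+\big(r_2/\max(|x|,r_1)\big).
\]
Condition \eqref{vol} holds when $\min G$ is large. Fix $y$, and put $\varrho=\max(|y|,r_1)$ and $t=|x-y|$.

If $t>\varrho/2$, then $\gamma_K(x)-\gamma_K(y)\le At/r_1\le t^p$. If $t\le\varrho/2$, then
\[
\gamma_K(x)-\gamma_K(y)-t^p\le2At/\varrho-t^p\ll(A/\varrho)^d,
\]
because $d$ is the conjugate exponent of $p$. In this second situation, $\gamma_K(x)=\gamma_K(y)=0$ if $|y|>2r_2$. Consequently
\[
\int(\gamma_K^*-\gamma_K)\ll A^d\log K=\epsilon^dK^{1+\theta}\log K,\qquad\text{while}\quad\gamma_K(0)=\frac{\epsilon\theta}dK^\theta\log K.
\]
For a small fixed $\epsilon$, we get $L\gg\sum_{K\in G}\pi_KK^\theta\log K$. This is unbounded by \eqref{div}.

\smallskip
In each case, choose disjoint sets $G_1,G_2,\dots$ along which $L\to\infty$. Lemma \ref{dual} provides sample sizes $n_1<n_2<\cdots$ and finite values of $g$ on these sets. Put $g=0$ elsewhere. Then $n_l^{p/d}\E W_p^p(\mu_{n_l},\mu)\to\infty$. \qed

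\section{Decoupling and deviation bounds for strongly mixing sequences}\label{last}

In this section, constants depend at most on $r$ and $s$. We prove Proposition \ref{dec} first, then a deviation inequality, and finally Proposition \ref{ros}.

\subsection{Proof of Proposition \ref{dec}}

We use the following inequality (see Dehling and Philipp \cite{DP}). Let $U$ and $V$ take values in a separable real Hilbert space, be measurable with respect to $\mathcal A$ and $\mathcal B$, and have norms bounded by $A$ and $B$. Then
\[
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\ll\alpha(\mathcal A,\mathcal B)AB.
\]
For finitely valued variables, this is Grothendieck's inequality for the matrix with entries $\p(U=u,V=v)-\p(U=u)\p(V=v)$, whose bilinear form is at most $4\alpha(\mathcal A,\mathcal B)$ on vectors of signs. The general case follows by approximation.

Now let $U$ and $V$ be random elements of the complex space $\mathbb L^2(\rho)$, with the same measurability and bounds, and write $\Cov(U,V)=\E(UV)-\E U\,\E V$. Multiply $U$ by a deterministic function of modulus one that makes this covariance non-negative, and separate real and imaginary parts. We obtain
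\begin{equation}\label{hilb}
\int|\Cov(U(x),V(x))|\,\rho(dx)\ll\alpha(\mathcal A,\mathcal B)AB .
\end{equation}

Adding factors equal to $1$, we may assume that $N\in\D$. For a set $I$ of indices, let
\[
Z_I=\prod_{i\in I}\zeta_i,\qquad\Delta(I)=\int\Big|\E Z_I-\prod_{i\in I}\E\zeta_i\Big|\,d\rho.
\]
As in \cite{MP}, we argue by dyadic induction. Let $I$ be a dyadic interval of length $2L$, with halves $I'$ and $I''$. Since all the factors have modulus at most $1$,
\begin{equation}\label{rec}
\Delta(I)\le\Delta(I')+\Delta(I'')+\int|\Cov(Z_{I'},Z_{I''})|\,d\rho .
\end{equation}

Rank the elements of $I'$ from $1$ to $L$, starting from the one next to $I''$. For $q\in\D$ with $q\le L$, let $B_q$ be the set of elements with rank in $[q,2q)$, and let $F_q$ be the set of those with rank at least $2q$. By telescoping,
\[
Z_{I'}-1=\sum_{q\le L}D_q',\qquad D'_q=(Z_{B_q}-1)Z_{F_q}.
\]
The term $D_q'$ involves only ranks at least $q$, and its norm in $\mathbb L^2(\rho)$ is at most $\psi(q)^{1/2}$. Decompose $Z_{I''}-1=\sum_{v\le L}D_v''$ in the symmetric way.

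The indices involved in $D_q'$ and in $D_v''$ are at distance at least $\max(q,v)$. By \eqref{hilb} and the geometric growth of $\psi$,
\[
\int|\Cov(Z_{I'},Z_{I''})|\,d\rho\ll\sum_{q,v\le L}\alpha_\zeta(\max(q,v))\sqrt{\psi(q)\psi(v)}\ll\sum_{q\le L}\alpha_\zeta(q)\psi(q),
\]
all the sums being over $\D$. There are $N/(2L)$ dyadic intervals of length $2L$, and $\Delta$ vanishes on singletons. Iterating \eqref{rec} and using $\sum_{L\in\D,\,L\ge q}1/L=2/q$ gives the result. \qed

\subsection{A deviation inequality}

\begin{Proposition}\label{dev}
Let $\Q$ and $m$ be as in Proposition \ref{ros}, and let $r\ge1$. For every $q\in\D$,
\[
\sum_{Q\in\Q}\p\big(|S_n(Q)|>4rq\big)\ll\frac nq\Big\{\Big(\frac mq\Big)^{r-1}\sum_{u\in\D,\,u\le q}\Big(\frac uq\Big)^r\bar\alpha(u)+\bar\alpha(q)\Big\}.
\]
\end{Proposition}

\begin{proof}
We may assume that $q\le n$, since otherwise the left-hand side vanishes. Cut $\{1,\dots,n\}$ into consecutive blocks of length $q$, the last one being possibly shorter. Let $S'(Q)$ be the part of $S_n(Q)$ that comes from the blocks of one given parity. It suffices to bound $\sum_Q\p(|S'(Q)|>2rq)$.

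Write $S'(Q)=\sum_{b=1}^NY_b(Q)$, where the $Y_b(Q)$ are the block sums and $N\le2n/q$. Let $S^*(Q)$ be a sum of independent variables with the same laws as the $Y_b(Q)$.

Apply Proposition \ref{dec} to $\zeta_b(Q)=e^{\ii tY_b(Q)}$, with the counting measure on $\Q$. We have $|e^{\ii y}-1|^2\le2|y|$ and $\sum_Q|Y_b(Q)|\le2q$, so we may take $\psi(u)=4|t|qu$. Since $\alpha_\zeta(u)\le\alpha(uq)$,
\[
\sum_{Q\in\Q}\big|\E e^{\ii tS'(Q)}-\E e^{\ii tS^*(Q)}\big|\ll n|t|\bar\alpha(q).
\]
Let $\chi$ be a smooth function with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Its Fourier transform satisfies $\int|t||\hat\chi(t)|\,dt<\infty$. Comparing the expectations of $\chi(S'(Q)/(rq))$ and $\chi(S^*(Q)/(rq))$ by Fourier inversion, we get
\begin{equation}\label{comp}
\sum_Q\p(|S'(Q)|>2rq)\ll\sum_Q\p(|S^*(Q)|>rq)+\frac nq\bar\alpha(q).
\end{equation}

The rest of the argument follows \cite{V} and \cite{Ri}. For $\mu(Q)>0$, let
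\[
\eta_k(Q)=\frac{|\Cov(\mathbf 1_Q(X_0),\mathbf 1_Q(X_k))|}{\mu(Q)}\in[0,1].
\]
By \eqref{hilb}, $\sum_Q\mu(Q)\eta_k(Q)\ll\alpha(k)$ for $k\ge1$, and this sum is at most $1$ for $k=0$. The variance of $S^*(Q)$ is at most
\[
V_Q=2n\mu(Q)\sum_{k=0}^{q-1}\eta_k(Q).
\]
The summands of $S^*(Q)$ are centered and bounded by $q$. Bennett's inequality \cite{Be} therefore gives
\begin{equation}\label{ben}
\p(|S^*(Q)|>rq)\le2\Big(\frac{eV_Q}{rq^2}\Big)^r.
\end{equation}
Since $0\le\eta_k\le1$, telescoping shows that $(\sum_{k<q}\eta_k)^r\le r\sum_{k<q}(k+1)^{r-1}\eta_k$. Using $n\mu(Q)\le m$, we obtain
\[
\sum_QV_Q^r\ll nm^{r-1}\Big(1+\sum_{k=1}^{q-1}k^{r-1}\alpha(k)\Big)\ll nm^{r-1}\sum_{u\in\D,\,u\le q}u^r\bar\alpha(u).
\]
Together with \eqref{comp} and \eqref{ben}, this proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{ros}}

For every $y\ge0$,
\[
y\min(1,y/m)^{s-1}\ll y\,m^{1-s}+\sum_{q\in\D}q\min(1,q/m)^{s-1}\mathbf 1_{y>4rq}.
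\]
Apply this with $y=|S_n(Q)|$, take expectations and sum over $Q$. Since $\sum_Q|S_n(Q)|\le2n$, the first term contributes $O(nm^{1-s})$, and $m^{1-s}\le m^{r-s}\bar\alpha(1)$. By Proposition \ref{dev}, the second term contributes at most a constant times
\[
n\sum_{u\in\D}\bar\alpha(u)\Big\{\min\Big(1,\frac um\Big)^{s-1}+\sum_{q\in\D,\,q\ge u}\min\Big(1,\frac qm\Big)^{s-1}\Big(\frac mq\Big)^{r-1}\Big(\frac uq\Big)^r\Big\}.
\]
In the inner sum, the general term equals $(u/m)^{s-r}(u/q)^{2r-s}$ for $q\le m$, and it is at most $(u/q)^r$ for $q>m$. Since $2r-s>0$, $r>s-r$ and $s-1\ge s-r$, the expression in braces is $\ll\min(1,u/m)^{s-r}$. This is the required bound. \qed

\end{document}
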